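\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\DD}{\mathrm{d}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[An explicit answer to the Hofer question]{An explicit answer to the Hofer question on intermediate capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hofer's question, whether $\B^2(1)\times\R^{2(n-1)}$ fits symplectically inside some $\B^{2(n-1)}(R)\times\R^2$, was answered by Pelayo and V\~u Ng\d{o}c: any $R\geq\sqrt{2^{n-1}+2^{n-2}-2}$ will do, and so intermediate symplectic capacities cannot exist. Their embedding is obtained by a limiting process from embeddings of bounded domains due to Guth and Hind--Kerman. We give a short, self-contained proof that writes down an embedding of the whole cylinder at once. The main map is the cotangent lift of a thickened helicoid, reduced modulo the hexagonal lattice. It attains the optimal radii in dimension six.
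\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We equip $\R^{2n}$ and its open subsets with the symplectic form $\omega_0=\sum_{j=1}^n\DD x_j\wedge\DD y_j$, and write $\B^{2n}(R)$ for the open ball of radius $R$ about the origin. A \emph{symplectic embedding} $(M,\omega)\hookrightarrow(M',\omega')$ is a smooth embedding under which $\omega'$ pulls back to $\omega$. When the dimensions agree, a smooth map with this pullback property is a local diffeomorphism, so it is an embedding as soon as it is injective.

By Gromov's Nonsqueezing Theorem \cite{Gr}, an embedding $\B^{2n}(1)\hookrightarrow\B^2(R)\times\R^{2(n-1)}$ forces $R\geq1$. Thus the smallest factor of a product of discs cannot be made smaller. This paper concerns the failure of such rigidity for the other factors.

\subsection{Embeddings}

In \cite[page~17]{Ho}, Hofer raised the problem of embedding $\B^2(1)\times\R^{2(n-1)}$ into the product of a ball and a single plane. We give a new proof of its solution.

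\begin{theorem}[Pelayo and V\~u Ng\d{o}c {\cite[Theorem~1.1]{PV}}]\label{main}
Let $n\geq2$ and $R\geq\sqrt{2^{n-1}+2^{n-2}-2}$. Then there is a symplectic embedding
\[
\B^2(1)\times\R^{2(n-1)}\hookrightarrow\B^{2(n-1)}(R)\times\R^2 .
\]
\end{theorem}

The breakthrough was made by Guth \cite{Gu}, for bounded parts of the cylinder. Adapting a lemma of Polterovich, he embedded a large ball into the product of a punctured torus and a plane. He then immersed the punctured torus in a disc, using Moser's theorem, and removed the double points with the help of the factor $\B^2(1)$. Hind and Kerman \cite{HK} optimized this construction. The proof in \cite{PV} carries out each of these steps in smooth families, and then establishes a general theorem that turns such a family into an embedding of the union of its domains. Later Hind \cite{Hi} treated the bounded parts in another way, by multiple folding, with an arbitrarily small loss in the radii.

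Our proof uses no punctured torus, folding, cut-off function, Moser argument or passage to a limit. It consists of three changes of variables, each checked by a short computation.

\subsection{Capacities}

Symplectic capacities \cite{EH} express nonsqueezing through numerical invariants. Hofer \cite{Ho} proposed a notion of $d$-capacity for each $1\leq d\leq n$. Gromov's theorem provides an example for $d=1$, and the $n$-th root of the volume is one for $d=n$. The remaining cases are called \emph{intermediate}. Guth \cite{Gu} excluded them under a continuity assumption, which becomes unnecessary once the whole cylinder is embedded.

\begin{theorem}[{\cite[Theorem~1.2]{PV}}]\label{nocap}
In dimension $2n$ there is no symplectic $d$-capacity with $1<d<n$.
\end{theorem}

Further background can be found in \cite{CHLS} and \cite[Section~10]{Sc2}.

\section{Symplectic capacities}\label{sec:cap}

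Put $Z_k:=\B^{2k}(1)\times\R^{2(n-k)}$ for $0\leq k\leq n$, where $\B^0(1)$ is a point, and fix $1\leq d\leq n$. Let $\mathcal C$ be any class of $2n$-dimensional symplectic manifolds that contains $Z_{d-1}$, $Z_d$ and $Z_n$, and is closed under multiplying the form by a positive constant. Its morphisms are the symplectic embeddings between its members. A \emph{symplectic $d$-capacity} on $\mathcal C$ is a function $c\colon\mathcal C\to[0,\infty]$ with three properties.
\begin{itemize}
\item[(1)] \emph{Monotonicity}: if $(M,\omega)\hookrightarrow(M',\omega')$, then $c(M,\omega)\leq c(M',\omega')$.
\item[(2)] \emph{Conformality}: multiplying $\omega$ by $\lambda>0$ multiplies $c$ by $\lambda$.
\item[(3)] \emph{$d$-nontriviality}: $c(Z_n)>0$, $c(Z_d)<\infty$ and $c(Z_{d-1})=\infty$.
\end{itemize}

\section{Capacities and sharp embeddings of the cylinder}\label{sec:sharp}

As in \cite{PV}, the unbounded planes are made bounded one at a time. Let $n\geq3$.

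\begin{question}[compare {\cite[Questions~1 and~3]{HK}}]\label{q}
How small can a bidisc or a ball $X\subset\R^4$ be if $\B^2(1)\times\R^{2(n-1)}\hookrightarrow X\times\R^{2(n-2)}$?
\end{question}

By the obstructions of Hind and Kerman \cite[Theorems~1.1 and~1.5]{HK}, both radii of the bidisc must be at least $\sqrt2$, and the radius of the ball at least $\sqrt3$. We will not use these bounds. They were shown to be attained in \cite[Theorem~3.3]{PV} and \cite[Theorem~1.2]{PV2} respectively. We attain both with one map. Let
\[
P:=\bigl(\B^2(\sqrt2)\times\B^2(\sqrt2)\bigr)\cap\B^4(\sqrt3).
\]

\begin{theorem}\label{sharp}
For every $n\geq3$ there is a symplectic embedding
\[
\B^2(1)\times\R^{2(n-1)}\hookrightarrow P\times\R^{2(n-2)}.
\]
\end{theorem}

For compact subsets of the cylinder, embeddings into this intersection already follow from \cite[Section~2]{Hi}.

\subsection*{Idea of proof of Theorem \ref{sharp}}

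\begin{itemize}
\item[] (\textbf{Step 1}). We replace the disc by a rectangle and two of the planes by strips. The position variables $(r,t,x)$ then range over $(0,1)\times\R\times(-1,1)$, and only the momentum conjugate to $x$ is unbounded (Lemma~\ref{thin}).
\item[] (\textbf{Step 2}). The map $(r,t,x)\mapsto(re^{it},x+t)$ winds this slab into a spiral ramp over the unit disc, so two of the new positions are bounded. We lift it to the cotangent bundles and reduce their two momenta modulo a lattice. This is injective: once the other four coordinates are fixed, these momenta lie in a small disc, whose center may be far away (Lemma~\ref{wind}).
\item[] (\textbf{Step 3}). Two bounded positions with periodic momenta are action-angle coordinates on a bounded part of $\C^2$. For the hexagonal lattice this part lies in $P$ (Lemma~\ref{polar}).
\end{itemize}

Several of these ideas have earlier sources. Dividing by a lattice when all slices are small is the idea of Polterovich's lemma \cite[Section~2]{Gu}. His torus is symplectic, so it cannot lie in $\R^4$ and has to be punctured. Ours is Lagrangian, which is why it can be left intact. Passing many times over a bounded region, with the sheets kept apart in the last plane, is the principle of Hind's construction \cite[Section~2]{Hi}, the closest predecessor of ours. Cotangent lifts, spirals and action-angle coordinates are familiar tools for embeddings; see \cite{Tr}, \cite{Sc1}, \cite[Appendix]{Gu} and \cite[Section~3]{PV2}. What appears to be new is their combination in formula \eqref{eq:Psi} below.

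\subsection*{Proof of Theorems \ref{main} and \ref{nocap}}

\begin{proof}[Proof of Theorem \ref{main}]
We iterate Theorem~\ref{sharp}, as in \cite[Section~3]{PV}. For $k\geq1$ let $E(k,a)$ be the statement
\[
\B^2(1)\times\R^{2k}\hookrightarrow\B^{2k}(\sqrt a)\times\R^2 .
\]
Conjugation by a dilation turns it into $\B^2(\sqrt2)\times\R^{2k}\hookrightarrow\B^{2k}(\sqrt{2a})\times\R^2$. If $E(j,a)$ and $E(k,b)$ hold, we apply Theorem~\ref{sharp} and then the two dilated embeddings, one to each disc:
\begin{align*}
\B^2(1)\times\R^{2(j+k)}
&\hookrightarrow\B^2(\sqrt2)\times\B^2(\sqrt2)\times\R^{2(j+k-1)}\\
&\hookrightarrow\B^{2j}(\sqrt{2a})\times\B^2(\sqrt2)\times\R^{2k}\\
&\hookrightarrow\B^{2j}(\sqrt{2a})\times\B^{2k}(\sqrt{2b})\times\R^2 .
\end{align*}
Hence
\begin{equation}\label{eq:rule}
E(j,a)\text{ and }E(k,b)\quad\Longrightarrow\quad E(j+k,\,2a+2b).
\end{equation}
The identity map gives $E(1,1)$, so $E(k,b)$ implies $E(k+1,2b+2)$. By induction, $E(k,2^k+2^{k-1}-2)$ holds for all $k\geq1$. Take $k=n-1$.
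\end{proof}

\begin{proof}[Proof of Theorem \ref{nocap}]
For $1<d<n$, Theorem~\ref{sharp} applies in dimension $2(n-d+2)$ and gives
\begin{align*}
Z_{d-1}&\subset\B^{2(d-2)}(1)\times\B^2(1)\times\R^{2(n-d+1)}\\
&\hookrightarrow\B^{2(d-2)}(1)\times\B^4(\sqrt3)\times\R^{2(n-d)}
\subset\B^{2d}(2)\times\R^{2(n-d)}.
\end{align*}
The last domain is symplectomorphic to $(Z_d,4\omega_0)$. Monotonicity and conformality yield $c(Z_{d-1})\leq4\,c(Z_d)$, so $d$-nontriviality fails.
\end{proof}

\begin{remark}
Splitting evenly in \eqref{eq:rule} improves the exponential radius of Theorem~\ref{main} to $\sqrt{n(n-2)}$ for $n\geq3$. In other words, $E(m,m^2-1)$ holds for all $m\geq2$. Indeed, Theorem~\ref{sharp} gives $E(2,3)$, and then \eqref{eq:rule} gives $E(3,8)$. For $m\geq4$, write $m=j+k$ with $j,k\geq2$ and $|j-k|\leq1$, and use induction together with
\[
2(j^2-1)+2(k^2-1)=m^2+(j-k)^2-4<m^2-1 .
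\]
\end{remark}

\section{Thin strips and Hamiltonian dynamics}\label{sec:thin}

We first put the cylinder in a convenient shape. Let
\begin{align*}
U&:=\Bigl\{(r,p,t,h)\in\R^4 \Bigm| 0<r<1,\ \Bigl|p+i\,\frac hr\Bigr|<\frac\pi2\Bigr\},\\
S&:=\{(x,y)\in\R^2\mid |x|<1\},
\end{align*}
with the forms $\DD r\wedge\DD p+\DD t\wedge\DD h$ and $\DD x\wedge\DD y$.

\begin{lemma}\label{thin}
There is a symplectic embedding $\B^2(1)\times\R^4\hookrightarrow U\times S$.
\end{lemma}

\begin{proof}
\emph{Step 1} (\emph{Rectangles and strips}). If $F$ is a smooth function on an open interval and $F'>0$, then $(u,v)\mapsto(F(u),v/F'(u))$ is a symplectic embedding. For $F=\tanh$ it maps $\R^2$ onto $S$, and a quarter turn maps $S$ onto $\R\times(-1,1)$. For $F(u)=\frac2\pi\int_{-1}^u\sqrt{1-s^2}\,\DD s$ it maps $\B^2(1)$ onto $Q:=(0,1)\times(-\frac\pi2,\frac\pi2)$. So it suffices to embed $Q\times\R\times(-1,1)$ into $U$.

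\medskip
\noindent\emph{Step 2} (\emph{Narrowing a strip}). For $b=(r,p)\in Q$ put
\[
w(b):=r(1-r)\cos p,\qquad f:=\log w .
\]
The function $w$ is positive on $Q$ and tends to $0$ at $\partial Q$. Thus the level sets of $f$ are compact, and the flow $\varphi^s$ of its Hamiltonian vector field $X_f=(\partial_pf,-\partial_rf)$ on $Q$ exists for all $s\in\R$. On $Q\times\R^2$, Hamilton's equations for $H(b,t,h):=-th\,f(b)$ are
\[
\dot b=-th\,X_f(b),\qquad\dot t=-f(b)\,t,\qquad\dot h=f(b)\,h .
\]
They conserve both $f(b)$ and $th$. Hence the flow of $H$ is complete, and its time-one map is the symplectomorphism
\[
(b,t,h)\longmapsto\bigl(\varphi^{-th}(b),\ t/w(b),\ w(b)\,h\bigr).
\]
As $\varphi^s$ preserves $w$, this map sends $\{|h|<1\}$ into $\{|h|<w(r,p)\}$. The latter set lies in $U$, because on it
\[
\Bigl|p+i\,\frac hr\Bigr|\leq|p|+\frac{|h|}r<|p|+\cos p=|p|+\sin\Bigl(\frac\pi2-|p|\Bigr)\leq\frac\pi2 .\qedhere
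\]
\end{proof}

\section{Winding around Lagrangian tori}\label{sec:wind}

Write $\langle\xi,q\rangle=\operatorname{Re}(\bar\xi q)$ for the Euclidean product on $\C$, and set
\[
e_1:=1,\qquad e_2:=e^{2\pi i/3},\qquad\Lambda:=\pi\Z e_1+\pi\Z e_2 .
\]
For integers $k,l$, not both zero, $|ke_1+le_2|^2=k^2-kl+l^2$ is a positive integer. So every nonzero element of $\Lambda$ has length at least $\pi$. The same formula shows that $e_1$, $e_2$ and $e_1+e_2$ are unit vectors. Let
\[
M:=\{q\in\C\mid|q|<1\}\times\C/\Lambda ,
\]
with points $(q,\xi)$ and symplectic form
\[
\omega_M:=\DD q_1\wedge\DD\xi_1+\DD q_2\wedge\DD\xi_2,\qquad q=q_1+iq_2,\quad\xi=\xi_1+i\xi_2 .
\]
Locally $\omega_M=-\DD\langle\xi,\DD q\rangle$, and the tori $\{q\}\times\C/\Lambda$ are Lagrangian.

\begin{lemma}\label{wind}
Define $\Psi\colon U\times S\to M\times\R^2$, $(r,p,t,h,x,y)\mapsto(q,\xi,X,Y)$, by
\begin{equation}\label{eq:Psi}
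\begin{aligned}
q&=re^{it},&\qquad\xi&=\Bigl(p+i\,\frac{h-y}{r}\Bigr)e^{it}\ \bmod\Lambda,\\
X&=x+t,&Y&=y .
\end{aligned}
\end{equation}
Then $\Psi$ is a symplectic embedding.
\end{lemma}

\begin{proof}
\emph{Step 1} (\emph{$\Psi$ is symplectic}). We have $\DD q=(\DD r+ir\,\DD t)e^{it}$. Before the reduction modulo $\Lambda$, this gives
\begin{align*}
\langle\xi,\DD q\rangle+Y\,\DD X&=p\,\DD r+(h-y)\,\DD t+y\,(\DD x+\DD t)\\
&=p\,\DD r+h\,\DD t+y\,\DD x .
\end{align*}
Applying $-\DD$ to both sides shows that $\Psi$ is symplectic.

\medskip
\noindent\emph{Step 2} (\emph{$\Psi$ is injective}). Suppose that $(r,p,t,h,x,y)$ and $(r',p',t',h',x',y')$ have the same image. From $q$ we get $r=r'$ and $t-t'\in2\pi\Z$. From $X$ we get $|t-t'|=|x-x'|<2$, so $t=t'$ and $x=x'$. From $Y$ we get $y=y'$. The coordinate $\xi$ now tells us that
\[
\Bigl[\Bigl(p+i\,\frac hr\Bigr)-\Bigl(p'+i\,\frac{h'}r\Bigr)\Bigr]e^{it}\in\Lambda .
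\]
By the definition of $U$ this vector is shorter than $\pi$, so it is zero. Hence $p=p'$ and $h=h'$.
\end{proof}

\begin{lemma}\label{polar}
There is a symplectic embedding $M\hookrightarrow P$.
\end{lemma}

\begin{proof}
Write $\xi=\theta_1e_1+\theta_2e_2$ with $\theta_j\in\R/\pi\Z$, and put $J_j:=1+\langle e_j,q\rangle$. Since $|q|<1$ and $e_1$, $e_2$, $e_1+e_2$ are unit vectors,
\[
0<J_1<2,\qquad0<J_2<2,\qquad J_1+J_2=2+\langle e_1+e_2,q\rangle<3 .
\]
Therefore $z_j:=\sqrt{J_j}\,e^{2i\theta_j}$ defines a smooth map $(z_1,z_2)\colon M\to P\subset\C^2$. It is injective, because $z_j\neq0$ determines $J_j$ and $\theta_j$, and $(J_1,J_2)$ determines $q$. In polar coordinates we see that it pulls $\omega_0$ back to $\sum_j\DD J_j\wedge\DD\theta_j$. This form equals $\omega_M$, since locally $\langle\xi,\DD q\rangle=\sum_j\theta_j\,\DD J_j$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec:proof}

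Lemmas~\ref{thin}, \ref{wind} and \ref{polar} give, in this order, the symplectic embeddings
\[
\B^2(1)\times\R^4\hookrightarrow U\times S\hookrightarrow M\times\R^2\hookrightarrow P\times\R^2 .
\]
This is the case $n=3$. For larger $n$, take the product with the identity of $\R^{2(n-3)}$. This proves Theorem~\ref{sharp}, and with it Theorems~\ref{main} and~\ref{nocap}.\qed

\begin{thebibliography}{99}

\bibitem{CHLS} K. Cieliebak, H. Hofer, J. Latschev and F. Schlenk: Quantitative symplectic geometry. In \emph{Dynamics, Ergodic Theory, and Geometry}, MSRI Publ. \textbf{54}, Cambridge Univ. Press (2007) 1--44.

\bibitem{EH} I. Ekeland and H. Hofer: Symplectic topology and Hamiltonian dynamics. \emph{Math. Z.} \textbf{200} (1989) 355--378.

\bibitem{Gr} M. Gromov: Pseudo holomorphic curves in symplectic manifolds. \emph{Invent. Math.} \textbf{82} (1985) 307--347.

\bibitem{Gu} L. Guth: Symplectic embeddings of polydisks. \emph{Invent. Math.} \textbf{172} (2008) 477--489.

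\bibitem{Hi} R. Hind: Some optimal embeddings of symplectic ellipsoids. arXiv:1409.5110.

\bibitem{HK} R. Hind and E. Kerman: New obstructions to symplectic embeddings. arXiv:0906.4296.

\bibitem{Ho} H. Hofer: Symplectic capacities. In \emph{Geometry of Low-Dimensional Manifolds, 2 (Durham, 1989)}, London Math. Soc. Lecture Note Ser. \textbf{151}, Cambridge Univ. Press (1990) 15--34.

\bibitem{PV} \'A. Pelayo and S. V\~u Ng\d{o}c: The Hofer question on intermediate symplectic capacities. arXiv:1210.1537.

\bibitem{PV2} \'A. Pelayo and S. V\~u Ng\d{o}c: Sharp symplectic embeddings of cylinders. arXiv:1304.5250.

\bibitem{Sc1} F. Schlenk: \emph{Embedding Problems in Symplectic Geometry}. De Gruyter Exp. Math. \textbf{40}, Berlin (2005).

\bibitem{Sc2} F. Schlenk: Symplectic embedding problems, old and new. \emph{Bull. Amer. Math. Soc.} \textbf{55} (2018) 139--182.

\bibitem{Tr} L. Traynor: Symplectic packing constructions. \emph{J. Differential Geom.} \textbf{42} (1995) 411--429.

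\end{thebibliography}

\end{document}
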